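# Pauli Interference and Weak Annihilation in the $B_c$ Lifetime at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ corrections to the Pauli interference (PI) and weak annihilation (WA) terms in the $B_c$ width. The calculation covers the current–current operators, is matched onto nonrelativistic QCD, and is exact in $m_c/m_b$. To our knowledge, all existing predictions of the $B_c$ lifetime treat these terms at leading order. For a light spectator our expressions reproduce the known next-to-leading order $B^0$–$B^+$ width difference. With a pole mass ratio $m_c/m_b=0.30$ we find $\Gamma_{PI}=-0.075\ {\rm ps}^{-1}$ and a nonleptonic $\Gamma_{WA}=0.089\ {\rm ps}^{-1}$. The scale variation of their sum falls from $0.085$ to $0.007\ {\rm ps}^{-1}$, and the sign of PI no longer depends on the scale. The larger uncertainty of the lifetime due to spectator charm decay is not reduced.

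## 1 Introduction

The $B_c$ width is the sum of the decay rates of its two constituents and of two terms that involve both of them, PI and WA. The measured width is $1.961(35)\ {\rm ps}^{-1}$, or $\tau_{B_c}=0.510(9)$ ps (see [1]).

Anisimov, Kulikov, Narodetskii and Ter-Martirosyan [2] obtained $\tau_{B_c}=0.63\pm0.02$ ps in a light-front quark model. They used leading order (LO) estimates of $-0.100\ {\rm ps}^{-1}$ for PI and $0.137\ {\rm ps}^{-1}$ for annihilation into $c\bar s$. The operator product expansion was applied to the $B_c$ by Bigi [3] and by Beneke and Buchalla [4], and was updated by Aebischer and Grinstein [1].

Beneke and Buchalla found that PI changes from $-0.342$ to $-0.036\ {\rm ps}^{-1}$ as the renormalization scale runs from 1 to 5 GeV. They proposed a next-to-leading order (NLO) calculation, matched onto nonrelativistic QCD (NRQCD), as the remedy.

For a light spectator the NLO coefficients were obtained in [5, 6], and the next order is now known [7]. These results assign zero momentum to the spectator, so they do not apply to the $B_c$. The latest $B_c$ analysis, by Dulibić, Melić and Nišandžić [8], includes the free quark decays through $O(\alpha_s^2)$. It notes that NLO corrections to the heavy–heavy four-quark terms are unavailable. Such terms are also kept at LO in [9].

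Here we calculate these corrections for the $B_c$. Because both constituents have the same velocity, each two-loop cut reduces to a one-loop vertex or a Dalitz integral. Besides the virtual and real gluon terms one needs cuts through three quarks. Bigi and Uraltsev [10] pointed out that cuts of this kind cancel the inverse powers of the spectator mass found in gluon emission.

Section 2 states and derives the result. Section 3 tests it on $B$ mesons and then applies it to the $B_c$. Section 4 is a summary, and the integrals are collected in the Appendix.

## 2 Description of the calculation

We consider $B_c^-=b\bar c$, neglect light quark masses, and sum over $s$ and $d$. The Hamiltonian is

$$H=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\left[c_1(\bar c_\alpha\gamma^\mu P_Lb_\alpha)(\bar s_\beta\gamma_\mu P_Lc_\beta)+c_2(\bar c_\alpha\gamma^\mu P_Lb_\beta)(\bar s_\beta\gamma_\mu P_Lc_\alpha)\right],\tag{1}$$

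together with its analogue for $b\to c\bar ud$. It is renormalized in the NDR scheme [11], and $c_\pm=c_1\pm c_2$.

PI and WA are the forward diagrams in which one external charm line ends on each weak vertex. Penguin operators and penguin contractions form a separate gauge-invariant class, which we do not calculate. Diagrams in which the spectator touches neither vertex belong to the two-quark operators.

Let $r=m_c/m_b$ be the ratio of pole masses. At leading order in the relative velocity $M\equiv M_{B_c}=m_b+m_c$. Define

$$\hat\Gamma=\frac{G_F^2|V_{cb}|^2f_{B_c}^2M^3}{12\pi},\qquad \hat\alpha=\frac{C_F\alpha_s}{\pi},\qquad a_1=c_1+\frac{c_2}{3}.$$

Our result is

$$\Gamma_{PI}=\hat\Gamma\,\frac{(1-2r)^2}{(1-r^2)^2}\left[(c_1^2+c_2^2)(1+\hat\alpha F_A)+6c_1c_2(1+\hat\alpha F_B)\right],\tag{2}$$

$$\Gamma_{WA}=\frac92\hat\Gamma\left\{zd^2\left[a_1^2(1+\hat\alpha S)+\hat\alpha\,\frac{a_1c_2}{3}F_I\right]+\hat\alpha\,\frac{c_2^2}{9}\,\Theta\right\}.\tag{3}$$

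In (3), $d=1-z$, with $z=m_c^2/M^2$ for the $s\bar c$ channel and $z=0$ for $d\bar u$. The new functions $F_B$, $F_A$, $F_I$ and $\Theta$ are given in (14), (16), (19) and (20).

We use two published one-loop results. The first is the relative correction $\hat\alpha S$ to the scalar spectral function for quark masses $(m,0)$, normalized with the pole mass [12]. With $z$ equal to $m^2$ over the squared energy,

$$S=\frac94+2\mathcal L+\Big(z-\frac32\Big)\ln\frac dz-\ln d-\frac{z\ln z}{d},\qquad \mathcal L={\rm Li}_2(z)+\tfrac12\ln z\ln d.\tag{4}$$

The second is the matching of the decay constant [13]:

$$f_{B_c}^2=\frac{12|\Psi(0)|^2}{M}(1+\hat\alpha\,\delta_f),\qquad \delta_f=-3-\frac32\,\frac{1-r}{1+r}\ln r.\tag{5}$$

### 2.1 Kinematics

By NRQCD factorization [14], we need the forward amplitude of a color-singlet, spin-singlet $b\bar c$ pair at rest, with the Coulomb singularity removed. Color-octet matrix elements are of higher order in the velocity.

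Two external lines $i=1,2$ enter a weak vertex with momenta $m_iv$, where $m_1=m_b$. For WA $m_2=m_c$. For PI the antiquark leaves the vertex, and a $\gamma_5$ rotation shows that this is equivalent to $m_2=-m_c$.

We use units in which $m_1+m_2=1$. In these units we write $x_i$ for $m_i$ and set $w=x_1-x_2$. The internal lines $j=c,s$ have squared masses $m_j^2=z,0$. We keep $z$ independent of $x_2$ for now. The two-body momentum is $p=d/2$, the energies are $e_c=1-p$ and $e_s=p$, and $\beta=p/e_c$.

Let the gluon carry momentum $k$, with $\kappa=|\mathbf k|$. Line $j$ has momentum $l$ before absorbing it and $K=l+k$ afterwards. The other internal line has $l'=v-K$. We define

$$D_i=k^2-2x_ik_0,\qquad 2y_j=K^2-m_j^2,\qquad q=v-k,\qquad n=q^2-z .$$

There are two kinds of three-body cut. One passes through the gluon, $k^2=0$. The other passes through the propagator of line 2, $D_2=0$. Both have the form $k^2=2\nu k_0$, with $\nu=0$ or $x_2$. The cut $D_1=0$ is kinematically closed.

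On either shell $y_c+y_s=k_0$, and the phase space is $dk_0\,dy/32\pi^3$. We introduce

$$\langle F\rangle_\nu=\frac1{d^2}\int_{\max(0,2\nu)}^{p/(1-\nu)}dk_0\int_{y_-}^{y_+}dy_c\,F,\qquad y_\pm=p-\frac{n}{2(1-k_0\pm\kappa)},\tag{6}$$

so that $y_+-y_-=\kappa n/q^2$.

Let $\mathcal N$ be an interference of tree amplitudes with an off-shell gluon, normalized so that the Born trace is $d$. By the cutting rules its three-body cuts give the relative correction

$$\hat\alpha\sum_{\nu=0,\,x_2}\Big\langle\mathop{\rm Res}_{k^2=2\nu k_0}\frac{\mathcal N}{k^2}\Big\rangle_\nu .\tag{7}$$

At a double pole the $y$ integral is done before taking the residue. Poles in $y_j$ become principal values when the mirror diagram is added.

We regulate infrared divergences with a gluon mass $\lambda$ and a small $m_s$. No three-gluon vertex occurs at this order. For $x_2<0$ the integral $\langle n/k_0^2\rangle_{x_2}$ has a power divergence at $k_0=0$. It produces $4\pi\hat\alpha\,m_{\rm red}/\lambda$, where $m_{\rm red}$ is the reduced mass. This is exactly the one-loop Coulomb term of the NRQCD matrix element. Matching removes it and leaves the Hadamard finite part.

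Traces are taken in four dimensions. In the NDR scheme, the Dirac structures that multiply ultraviolet poles reduce with factors $4-8\epsilon$ or $16-4\epsilon$ [11]. The scheme is therefore restored by the respective replacements

$$1/\epsilon\to1/\epsilon-2,\qquad 4/\epsilon\to4/\epsilon-1,\tag{8}$$

followed by $\overline{\rm MS}$ subtraction.

The virtual terms involve

$$h_a(x)=\frac{\ln|a/x|}{a-x},\qquad U_c(x)=\int_z^1h_a\,da+\pi^2\theta(-x),\qquad U_s(x)=\int_0^dh_a\,da+\pi^2\theta(-x).\tag{9}$$

### 2.2 Pauli interference

**Spin.** A Fierz transformation turns (1) into a product of two scalar diquark currents, one external and one internal. The forward amplitude is

$$T_0\,\frac{1-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2}4+T_1\,\frac{3+\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2}4 .$$

Crossing reverses the relative sign of $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, which equals $-3$ in the $B_c$. The rate is therefore proportional to $T_0-3T_1$.

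In the spin-0 channel line $i$ radiates with the current $(2x_iv-k)_\rho/D_i$. The spin-1 channel contributes only when the gluon joins external lines at different weak vertices. Its polarization sum is $4k_0^2-k^2$ for $i=i'$, and has the opposite sign for $i\ne i'$. These diagrams, denoted $Y_{ii'}$, thus have $\mathcal N=nN_{ii'}/(D_iD_{i'})$, where

$$N_{ii}=-4(x_i^2-x_ik_0+k_0^2),\qquad N_{12}=-4x_1x_2+2k_0+4k_0^2-2k^2.\tag{10}$$

**Color.** In a singlet meson the sextet and antitriplet diquarks have weights $2$ and $-1$. Their Wilson coefficients are $c_\pm$, and $T_1^aT_2^a$ equals $t_+=1/3$ or $t_-=-2/3$. For example, exchange between line 1 and the internal charm carries the factor $c_\pm(c_1C_F\pm c_2t_\pm)$.

Put $A=c_1^2+c_2^2$ and $B=6c_1c_2$. Summing over the two representations gives $C_F$ times the following weights:

- $A+B$ for $Y_{12}$, the external self-energies $Z$, and the internal self-energies $\Sigma$;
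- $A+B/2$ for each external–internal exchange, whose sum we call $I$;
- $A$ for $Y_{ii}$, the exchange $V_{12}$ between external lines at one vertex, and the internal exchange $V_{cs}$.

Hence

$$F_B+\delta_f=Z+\Sigma+2Y_{12}+\tfrac12I,\qquad F_A=2F_B+\delta_f+\Omega-(Z-V_{12})-(\Sigma-V_{cs}),\tag{11}$$

where $\Omega=Y_{11}+Y_{22}-2Y_{12}$.

**The function $F_B$.** For an external–internal exchange the trace gives

$$\mathcal N=-\frac2{D_i}\Big(\frac{x_i\mathcal T_j}{y_j}-n\Big),\tag{12}$$

$$\mathcal T_j=2\left[l_0\,K\!\cdot l'-l_0'\,l\!\cdot k+K_0\,l\!\cdot l'\right]=2e_jd-2zy_j-(d+2e_j)k_0+k^2 .$$

On the gluon shell, the terms $-n/(x_ik_0)$ from (12) cancel the term linear in $k_0$ in $N_{12}$. The gluon cuts of $F_B$ then add up to $R_c+R_s+2\langle n\rangle_0/(x_1x_2)$, where

$$R_j=\Big\langle d\Big(\frac{2e_j}{k_0y_j}-\frac1{k_0^2}-\frac{m_j^2}{y_j^2}\Big)+\frac{2d}{k_0}+\frac{2k_0-2d}{y_j}-2\Big\rangle_0 .$$

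We add $R_j$, the vertex correction (A.3), and the wave function factors of lines $i$ and $j$. The regulators $\lambda$ and $m_s$ and the scale $\mu$ cancel. The sum over $j$ is

$$\begin{aligned}g(x)={}&\frac1\beta\Big[U_c(x)+{\rm Li}_2(z)-2{\rm Li}_2(d)-\frac{\pi^2}6\Big]+U_s(x)+{\rm Li}_2(d)-\frac{2\pi^2}3\\&+2\ln|x|+xh_z(x)-\frac72\ln d+\frac{13-17z}{4d}+\frac{1-4z+2z^2}{d^2}\ln z.\end{aligned}\tag{13}$$

On the quark shell $k^2=2x_2k_0$ and $D_1=-2wk_0$. Put $J_j=d^2\langle1/(k_0y_j)\rangle_{x_2}$. Adding the residues of (10) and (12), we obtain

$$\begin{aligned}F_B={}&\frac{g(x_1)+g(x_2)}2-\delta_f+\frac{2\langle n\rangle_0}{x_1x_2}-\frac12\Big(\frac{J_c}\beta+J_s\Big)\\&+\Big\langle\frac{x_1}{y_c}+\frac{d-x_2}{y_s}+\frac{2z}{k_0}+\frac{2n}w\Big(\frac{x_1}{k_0^2}-\frac1{x_2}\Big)\Big\rangle_{x_2}.\end{aligned}\tag{14}$$

**The function $F_A$.** The last two brackets in (11) are corrections to color-singlet scalar currents. The first follows from (5) by the Ward identity and the continuation $m_c\to-m_c$. The second is (4), converted to an $\overline{\rm MS}$ current. Rule (8) adds $3/2$ to each, so that

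$$Z-V_{12}=\frac12+\frac32\ln\frac{\mu^2}{|x_1x_2|},\qquad \Sigma-V_{cs}=S+\frac72+\frac32\ln\frac{\mu^2}z .$$

The double pole in $Y_{22}$ gives $d^{-2}\int dk_0\,N_{22}\,\partial_{k^2}(\kappa\rho/k^2)$, where $\rho=n^2/q^2$. Along the shell $\partial_{k^2}\rho=-(2x_1)^{-1}d\rho/dk_0$. An integration by parts turns this term into $\langle n\mathcal Y\rangle_{x_2}$, with

$$\mathcal Y=\frac1{x_1}\Big(\frac1{2k_0^2}+\frac{3w}{2\kappa^2}+\frac{w-x_2}{x_2^2}\Big).\tag{15}$$

The other terms of $\Omega$ are simple residues. The result is

$$\begin{aligned}F_A={}&2F_B+\delta_f-S-4-\frac32\ln\frac{\mu^4}{|x_1x_2|z}-\frac{\langle n\rangle_0}{x_1^2x_2^2}\\&+\Big\langle n\Big(\mathcal Y-\frac{2x_1}{wk_0^2}+\frac1{x_2k_0}+\frac2{x_2w}\Big)\Big\rangle_{x_2}.\end{aligned}\tag{16}$$

For the $B_c$, (14) and (16) are evaluated at $x_2=-r/(1-r)$ and $z=x_2^2$.

### 2.3 Weak annihilation

In this channel the color structure of (1) is $a_1\,1\otimes1+2c_2\,T^a\otimes T^a$. The square of the singlet term factorizes into $f_{B_c}^2$ and the spectral function (4). The octet term contributes only if the gluon is attached to the external pair. This gives the color factors in (3).

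After the spin-singlet projection, emission from line $i$ replaces the Born vertex $\not vP_L$ by $s_i\Gamma^{(i)}_\rho/D_i$. Here $s_1=-s_2=1$ and

$$\Gamma^{(1)}_\rho=\not v\,(2x_1v_\rho-\gamma_\rho\not k)P_L,\qquad \Gamma^{(2)}_\rho=(2x_2v_\rho-\not k\gamma_\rho)\not v\,P_L.\tag{17}$$

**Singlet–octet interference.** The Ward identity reduces the singlet amplitude to a scalar vertex proportional to the internal charm mass. Removing the resulting factor $z$, we have $\mathcal N=-\sum_{ij}s_iX_j^{(i)}/(D_iy_j)$, where

$$\begin{aligned}X_s^{(1)}&=4x_1(2l_0K_0-l\!\cdot\! K)-8l_0\,k\!\cdot\! K,\\X_s^{(2)}&=4x_2(2l_0K_0-l\!\cdot\! K)-8K_0\,l\!\cdot\! k,\\X_c^{(1)}&=-4x_1(2l_0l_0'+l'\!\cdot\! k)+4C-4k^2l_0',\\X_c^{(2)}&=-4x_2(2l_0l_0'+l'\!\cdot\! k)+4C+4k^2l_0'-8k_0\,l'\!\cdot\! k,\end{aligned}\tag{18}$$

and $C=l_0'\,l\cdot k-k_0\,l\cdot l'+l_0\,l'\cdot k$.

These traces hold on all the cuts. The two-body cut is $\sum_{ij}s_i[X_j^{(i)}]/2d$ in the notation of (A.1). Its soft and collinear divergences cancel between $i=1$ and $i=2$.

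On the three-body cuts $l\cdot k=y_j-k^2/2$. For $j=c$ one also has $l'\cdot k=y_s-k^2/2$ and $C=(z+2y_c)y_s-k^2/2$. Using (7) and the Appendix, we find

$$\begin{aligned}F_I={}&\sum_is_i\Big[U_s(x_i)-\frac{U_c(x_i)}\beta\Big]+3\ln\frac{x_1x_2}{\mu^2}-\frac{19}2+\phi_1(x_1)+\phi_2(x_2)\\&+\Big\langle\frac{\mathcal M_1}{x_1}+\frac{\mathcal M_2}{x_2}\Big\rangle_0\\&+J_s-\frac{J_c}\beta+\Big\langle\frac4{k_0}-4+\frac{2x_2}{y_s}+\frac{2x_2-4z+4k_0}{y_c}-\frac{\mathcal M_2}{x_2}\Big\rangle_{x_2}.\end{aligned}\tag{19}$$

The three lines are the two-body, gluon and three-quark cuts. The functions in them are

$$\phi_1=h_1+zh_z+\frac{x+d(d-2x)h_d}{2(d-x)},\qquad \phi_2=d\,h_d+\frac{h_1+zh_z}2-\frac{d(1-xh_z)}{2(z-x)},$$

$$\mathcal M_1=4-\frac2{k_0}+\frac{2z}{y_c},\qquad \mathcal M_2=\frac{4k_0}{y_c}-\mathcal M_1 .$$

**Octet term squared.** The tensor of the internal pair, integrated over $y$, is $\kappa(\rho_Lq^\mu q^\nu-\rho_Tg^{\mu\nu})$. With $\zeta=z/q^2$,

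$$\rho_T=\tfrac13q^2(1-\zeta)^2(2+\zeta),\qquad \rho_L=\tfrac23(1-\zeta)^2(1+2\zeta).$$

Contraction with (17) gives

$$\int dy\,\mathcal N=\kappa\rho_T\Big[\frac{4k_0-8x_1x_2-8k^2}{D_1D_2}-\sum_i\frac{N_{ii}}{D_i^2}\Big]+\frac{4w^2k^2\kappa^3\rho_L}{D_1^2D_2^2}.$$

We treat the double poles as in (15) and obtain

$$\begin{aligned}\Theta={}&\Big(\frac1{x_1^2}+\frac1{x_2^2}\Big)\Big[\frac{d(2-7z+11z^2)}{72}+\frac{z^3\ln z}{12}\Big]\\&+\int_{2x_2}^{p/x_1}\!dk_0\,\kappa\Big\{\rho_T\Big[\frac{2x_1}{wk_0^2}-\frac{1-4x_2}{x_2wk_0}-\mathcal Y\Big]+\rho_L\,\frac{(3-4x_2)k_0-3+6x_2-4x_2^2}{2x_1wk_0^2}\Big\}.\end{aligned}\tag{20}$$

For the $B_c$, (19) and (20) are evaluated at $x_2=r/(1+r)$. The leptonic channels have no octet operator and receive no correction beyond that contained in $f_{B_c}$.

The explicit scale dependence is $\partial F_A/\partial\ln\mu=\partial F_I/\partial\ln\mu=-6$. It cancels the running of the Born terms, which is $d(A+B)/d\ln\mu=6\hat\alpha A$ and $da_1/d\ln\mu=\hat\alpha c_2$.

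## 3 Numerical results

We use the following inputs:

- $M=6.274$ GeV, $f_{B_c}=0.427$ GeV [15] and $|V_{cb}|=0.042$, which give $\hat\Gamma=0.435\ {\rm ps}^{-1}$;
- $r=0.30$, which follows from $m_b+m_c=M$ and the heavy quark relation $m_b-m_c\simeq3.4$ GeV;
- $\alpha_s(M_Z)=0.118$, with two-loop five-flavor running and the Wilson coefficients of [11].

All products are truncated at $O(\alpha_s)$.

### 3.1 $B$ decays

The $B^0$–$B^+$ width difference of Beneke, Buchalla, Greub, Lenz and Nierste [5] provides an independent test. We let the spectator mass $x$ tend to zero at fixed $z$ and $\mu=m_b$. For either sign of $x$,

$$U_c-J_c\to3{\rm Li}_2(d)+\ln z\ln d,\qquad U_s-J_s\to\tfrac23\pi^2-{\rm Li}_2(d).$$

The terms of order $1/x^2$ and $1/x$ cancel among the cuts, as required by [10].

In $b\bar d\to c\bar u$ the massive final particle is the quark rather than the antiquark. The comparison for $F_I$ therefore requires $x_1\to0$, with the three-quark cut taken on line 1 using $X_j^{(1)}$. The limits are

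$$\begin{aligned}F_B&\to\frac{2z\mathcal L-\pi^2/3}d-\ln d-\frac{z(3-z)}{d^2}\ln z-\frac{1+4z-z^2}{2d},\\F_A&\to\frac{(6z-2)\mathcal L-2\pi^2/3}d-(1+z)\ln d-\frac{z(4-z^2)}{d^2}\ln z-\frac{77-31z-10z^2}{12d}+\frac32\ln|x|,\\F_I&\to\frac{4\mathcal L-2\pi^2z/3}d+\Big(2-\frac1z\Big)\ln d-\frac{z(4-z)}{d^2}\ln z-\frac{14-11z}d,\\\Theta&\to-\frac32zd^2\ln\frac dx+\Big(\frac{11}6z^3-3z^2\Big)\ln z+\frac{d(4+121z-167z^2)}{36}.\end{aligned}\tag{21}$$

The result of [5] is expressed through four bag parameters. For a singlet pair at rest, their one-loop values in that scheme at $\mu_0=m_b$ are (see the Appendix)

$$B_1=1,\quad B_2=1+2\hat\alpha,\quad \epsilon_1=\hat\alpha\Big(\frac{\ln|x|}4-\frac13\Big),\quad \epsilon_2=\hat\alpha\,\frac{\ln|x|+1}4.\tag{22}$$

Insert (22) into Eqs. (9), (12) and (15) of [5]. The $O(\hat\alpha)$ coefficients of their $C_1^2$, $C_1C_2$ and $C_2^2$ in $(\vec F^u-\vec F^d)\cdot\vec B$ must then equal

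$$\tfrac92zd^2S-d^2F_A,\qquad 3zd^2\big(S+\tfrac12F_I\big)-6d^2F_B,\qquad \tfrac12zd^2(S+F_I)+\tfrac12\Theta-d^2F_A.\tag{23}$$

All three equalities hold identically in $z$. Table 1 lists the common value of the two sides.

There is a further check at finite spectator mass. In (14) and (19), the coefficient of $\ln|x_2|$ in the two-body cut has poles at $x_2=z$. They cancel against those of the three-quark cut.

### 3.2 $B_c$ decays

Table 2 gives the coefficients and Table 3 the rates.

At LO, $\Gamma_{PI}$ runs from $-0.083$ to $+0.009\ {\rm ps}^{-1}$ between $\mu=2.4$ and $9.6$ GeV. At NLO the values at the three scales lie between $-0.075$ and $-0.068\ {\rm ps}^{-1}$. The correction is large at $\mu\simeq m_b$ because the Born combination $A+B$ nearly vanishes there, while $AF_A+BF_B$ does not. The NLO value is close to the LO value at a low scale, which supports the choice $\mu=2m_{\rm red}$ made in [4].

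The nonleptonic WA rate falls by 9% at the central scale. The term $\Theta$ has no helicity suppression, but both channels together contribute only about $0.001\ {\rm ps}^{-1}$ to it.

Adding $\Gamma(\tau\nu)=0.044\ {\rm ps}^{-1}$, we obtain

$$\Gamma_{PI}+\Gamma_{WA}+\Gamma(\tau\nu)=0.058^{+0.007}_{-0.000}\,(\mu)\pm0.02\,(r)\ \ {\rm ps}^{-1}.\tag{24}$$

The second error comes from varying $r$ by $\pm0.02$ in the Born phase space factors. Relativistic corrections are not included in these errors.

The definition of the mass ratio matters more than the scale. To show this, we re-expand in the $\overline{\rm MS}$ ratio $\bar r=0.22$, using $r=\bar r(1-\frac32\hat\alpha\ln\bar r)$. The sum (24) then becomes $-0.013\ {\rm ps}^{-1}$.

For WA, the NLO term halves the difference between the two definitions. For PI it does not, since the $O(\alpha_s)$ term dominates and its mass definition is fixed only at the next order. We prefer $r=0.30$, because $\bar r=0.22$ implies $m_b-m_c=4.0$ GeV at lowest order. A conservative error on (24) should nevertheless cover this shift of $0.07\ {\rm ps}^{-1}$.

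Combining (24) with the spectator widths $0.615$ and $1.229\ {\rm ps}^{-1}$ of [4] gives

$$\tau_{B_c}\simeq0.53\ {\rm ps}.$$

This value inherits the range $0.4$–$0.7$ ps that [4] assigns to the charm mass.

Conversely, the measured width leaves $1.90\ {\rm ps}^{-1}$ for the spectator and penguin terms, or $1.97\ {\rm ps}^{-1}$ with the $\overline{\rm MS}$ ratio. The spectator widths of [2] add up to $1.50\ {\rm ps}^{-1}$. The $O(\alpha_s)$ corrections to PI and WA therefore do not explain the difference between that model and experiment.

## 4 Summary

We have calculated the current–current PI and WA contributions to the $B_c$ width at NLO, with exact dependence on $m_c/m_b$. This carries out the calculation proposed in [4] and adds one order in $\alpha_s$ to the treatment of these terms in [1, 2, 4, 8]. The result has the required scale dependence and reproduces the light-spectator limit of [5].

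PI is destructive at all scales and for both mass definitions considered, and it largely cancels nonleptonic WA. The scale variation of their sum is reduced by a factor of about twelve with the pole mass ratio, and by more than three with the $\overline{\rm MS}$ ratio.

The mass definition, relativistic corrections and penguin contractions now limit the accuracy of the four-quark terms. The error of the total lifetime is still dominated by spectator charm decay.

## Appendix

**Virtual integrals.** For $K^2=m_j^2$ define

$$[F]=\int\frac{d^{4-2\epsilon}k}{i\pi^2}\frac{F}{(k^2-\lambda^2)(k^2-2xk_0)(k^2-2k\cdot K)}.\tag{A.1}$$

Let $a_\pm=e_j\pm p$. These equal $(1,z)$ for charm and $(d,m_s^2/d)$ for the strange quark. Put

$$h_\pm=h_{a_\pm}(x),\quad G=a_+h_++a_-h_-,\quad B_0=\ln\frac{\mu^2}{x^2}+2-G,\quad L_j=\ln\frac{a_+}{a_-},\quad \beta_j=\frac p{e_j}.$$

With $P=\xi xv+(1-\xi)K$, Feynman parameters give the subtracted integrals

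$$[k_0]=-\frac{h_++h_-}2,\qquad [k\cdot K]=-\frac G2,\qquad [k^\mu k^\nu]=\frac{g^{\mu\nu}}4(B_0+1)-\frac12\int_0^1d\xi\,\frac{P^\mu P^\nu}{P^2}.$$

For the four-dimensional square this gives $[k^2]=B_0+\frac12$.

The scalar integral is $[1]=-\int_0^1d\xi\,\ln(P^2/\lambda^2)/2P^2$. The substitution $\tau=x\xi/(1-\xi)$ yields

$$2xe_j\,{\rm Re}[1]=\frac1{\beta_j}\Big\{-L_j\ln\frac d\lambda+\frac{L_j^2}4-\frac{\pi^2}6+{\rm Li}_2\Big(\frac{a_-}{a_+}\Big)+U_j(x)\Big\}.\tag{A.2}$$

The PI vertex has the numerator $4xe_j-2k\cdot K+k^2-(2x/p)(a_+k_0-k\cdot K)$. Including (8), its contribution to the rate is

$$2xe_j\,{\rm Re}[1]+\ln\frac\mu{|x|}+\frac14+xh_- .\tag{A.3}$$

Each leg of mass $m$ adds $-1-\frac14\ln(\mu^2/m^2)-\frac12\ln(\lambda^2/m^2)$.

For WA one also needs, for $j=s$ and $j=c$ respectively,

$$\frac4p[k_0\,k\!\cdot\!K]=B_0+\frac{x(1-d\,h_d)}{d-x},\qquad \frac4p[k_0\,l'\!\cdot\!k]=B_0-1-\frac{d(1-xh_z)}{z-x}.$$

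**Gluon cuts.** We split $R_j$ at a small gluon energy $\omega$. The standard soft integral is

$$\Big(\frac{L_j}{\beta_j}-2\Big)\ln\frac{2\omega}\lambda+1+\frac1{\beta_j}\Big\{\frac{L_j}2-\frac{L_j^2}4-{\rm Li}_2\Big(1-\frac{a_-}{a_+}\Big)\Big\}.$$

In the hard part the limits are $zk_0/q^2<y_c<k_0$ and $m_s^2k_0/n<y_s<nk_0/q^2$. The sums are

$$R_c=\Big(\frac{L_c}\beta-2\Big)\ln\frac d\lambda-\frac1\beta\Big(2{\rm Li}_2(d)+\frac{L_c^2}4\Big)+\frac{27-33z}{8d}+\frac{1-6z+2z^2}{4d^2}\ln z,$$

$$R_s=(L_s-2)\ln\frac d\lambda-\frac{L_s^2+L_s}4-\frac{\pi^2}2+{\rm Li}_2(d)+\frac{29}8-\frac1{4d}-\frac{z(4-3z)}{4d^2}\ln z .$$

The remaining integrals on this shell are

$$24d^2\langle n\rangle_0=1-6z+3z^2+2z^3-6z^2\ln z,$$

$$d^2\langle\mathcal M_1\rangle_0=-\frac{1-z^2}2-z\ln z,\qquad d^2\langle\mathcal M_2\rangle_0=\frac{d(3z-1)}4+\Big(z-\frac12\Big)\ln z .$$

**Three-quark cuts at $z=x_2^2$.** Let $t=-r$ for PI and $t=r$ for WA. Put

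$$u=1+t,\qquad \Delta=1+2t,\qquad \sigma=\sqrt{1-4r^2},\qquad \eta=\ln\frac{1+\sigma}{2r}.$$

The boundary of the Dalitz region is parametrized by $k_0=(\xi+t)^2/(2u\xi)$, with $|2\xi-1|\le\sigma$. On it $y_c$ and $y_s$ are rational functions of $\xi$. Integrating over this range gives the principal value integrals

$$J_c=-\int\frac{d\xi}\xi\,\frac{\xi-t}{\xi+t}\ln\Big|\frac{(\xi+t)(u-\xi)}{\xi(1-\xi)}\Big|,\qquad J_s=\int\frac{d\xi}\xi\,\frac{\xi-t}{\xi+t}\ln\Big|\frac{(\xi+t)(1-t^2/u-\xi)}{1-\xi}\Big| ,$$

which are sums of dilogarithms. For $t=-0.3$ one finds $(J_c,J_s)=(4.551,\,1.200)$, and for $t=0.3$ one finds $(0.098,\,0.147)$.

The other integrals in (14), (16) and (19) are elementary:

| $F$ | $\Delta^2\langle F\rangle_{x_2}$ |
|---|---|
| $1$ | $u^2\{\sigma(1+2t^2)/8-\eta t^2(1-t^2)\}$ |
| $1/k_0$ | $u^2\{\sigma u/2-\eta t(1+2t-2t^2)\}$ |
| $n$ | $\sigma(1+5t^2-6t^4)/24-\eta t^2(1-2t^2+2t^4)/2$ |
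| $n/k_0$ | $\sigma u(1+4t-2t^2)/4-\eta t(1+2t-2t^3+2t^4)$ |
| $n/k_0^2$ | $\eta(1+7t+14t^2+10t^3+4t^4-4t^5)/u-\sigma(3+6t+t^2)$ |
| $n/\kappa^2$ | $u^2\{\eta(1-2t^2+4t^4)/(1-t^2)-\sigma\}$ |
| $1/y_c$ | $u^2\{\eta(1+4t^3)-\sigma u\}/2$ |
| $1/y_s$ | $u^2\{\eta(3\Delta^2+2t^2u^2)/(u-t^2)-2\eta\Delta u^2-\sigma u\}/2$ |
| $k_0/y_c$ | $\eta(1+4t-4t^3+16t^4+24t^5+4t^6)/8-\sigma u(1+7t+6t^2-2t^3)/16$ |

**Bag parameters.** The singlet operators factorize at one loop, so $B_1=1$ and $B_2=m_b^2/\bar m_b^2$. For the octet operators, gluon exchange between incoming line $i$ and outgoing line $i'$ gives

$$\epsilon=\frac{\hat\alpha}{24}(E_{11}+E_{22}+2E_{12}).$$

Take $x_1=\mu_0=1$ and $x_2=x\to0^+$. For $\epsilon_1$ one finds

$$E_{ii}=4\ln\lambda-6\ln x_i+1,\qquad E_{12}=6\ln x-4\ln\lambda-5.$$

For $\epsilon_2$, with the evanescent operators of [5], the constants $1$ and $-5$ become $5/2$ and $1/2$. This gives (22).

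## Tables

**Table 1.** The three combinations (23). Each entry multiplies the function in the first column. The same entries follow from (21) and from [5] with (22).

| | $C_1^2$ | $C_1C_2$ | $C_2^2$ |
|---|---|---|---|
| $d\,\mathcal L$ | $2+3z-9z^2$ | $-6z^2$ | $2-3z-z^2$ |
| $d\,\pi^2$ | $2/3$ | $2-z^2$ | $(2-z^2)/3$ |
| $d^2\ln d$ | $(4-41z+18z^2)/4$ | $(9-9z+6z^2)/2$ | $(1+z^2)/2$ |
| $z\ln z$ | $(43-90z+77z^2-18z^3)/4$ | $(45-54z+30z^2-6z^3)/2$ | $(57-72z+32z^2-6z^3)/12$ |
| $d$ | $(154+181z-263z^2)/24$ | $(12-9z+27z^2)/4$ | $(233-244z+44z^2)/36$ |
| $d^2\ln x$ | $-3/2$ | $0$ | $(3z-6)/4$ |

**Table 2.** The coefficients in (2) and (3) at $\mu=m_b$. For both values of $r$ and both channels, $\Theta\simeq0.3$.

| $r$ | $F_A$ | $F_B$ | $S$ | $F_I$ |
|---|---|---|---|---|
| 0.22 | −14.96 | −4.49 | −2.40 | −6.22 |
| 0.30 | −15.16 | −5.30 | −1.43 | −6.33 |

**Table 3.** Couplings and rates (in ${\rm ps}^{-1}$), shown as LO → NLO. The totals include $\Gamma(\tau\nu)$ and are formed before rounding.

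| | $\mu=2.4$ GeV | $\mu=4.8$ GeV | $\mu=9.6$ GeV |
|---|---|---|---|
| $\alpha_s$ | 0.268 | 0.215 | 0.180 |
| $c_+$ | 0.811 → 0.855 | 0.860 → 0.900 | 0.901 → 0.939 |
| $c_-$ | 1.519 → 1.387 | 1.353 → 1.244 | 1.233 → 1.138 |
| PI, $r=0.30$ | −0.083 → −0.068 | −0.030 → −0.075 | +0.009 → −0.068 |
| WA, $r=0.30$ | 0.103 → 0.088 | 0.098 → 0.089 | 0.096 → 0.089 |
| Total, $r=0.30$ | 0.063 → 0.064 | 0.113 → 0.058 | 0.149 → 0.065 |
| PI, $\bar r=0.22$ | −0.150 → −0.088 | −0.053 → −0.128 | +0.016 → −0.128 |
| WA, $\bar r=0.22$ | 0.065 → 0.075 | 0.063 → 0.071 | 0.061 → 0.068 |
| Total, $\bar r=0.22$ | −0.040 → 0.031 | 0.054 → −0.013 | 0.121 → −0.015 |
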